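\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb CP}
\newcommand{\ii}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Boundary values at infinity of harmonic morphisms from hyperbolic $4$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baird and Wood identified the hyperbolic harmonic morphisms which continue across the boundary as real-analytic submersions with the real-analytic horizontally conformal submersions on $\RR^3$. We remove all hypotheses at the boundary and show that 1) every harmonic morphism from a one-sided neighbourhood of an open subset of the boundary of $\HH^4$ to a Riemann surface is locally Lipschitz up to the boundary, outside a closed set made up of isolated points and real-analytic curves, 2) the boundary values so obtained are exactly the Lipschitz horizontally weakly conformal maps which extend holomorphically to a wedge in $\CC^3$. The boundary values need not be $C^1$, and both kinds of exceptional set occur. A harmonic morphism defined on all of $\HH^4$ has at most one exceptional point unless it factors through an orthogonal projection onto $\HH^2$.
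\end{abstract}

\section{Introduction}

We answer two questions about harmonic morphisms from hyperbolic $4$-space to surfaces. Firstly, does such a map have boundary values at infinity when nothing is assumed about its behaviour there? Secondly, which maps occur as boundary values?

Give $\HH^4=\{(x_0,x_1,x_2,x_3):x_0>0\}$ the metric $\sum dx_i^2/x_0^2$. A complex-valued map $\phi$ on an open subset of $\HH^4$ is a \emph{harmonic morphism} if and only if
\begin{equation}\label{HM}
x_0\sum_{i=0}^3\frac{\pa^2\phi}{\pa x_i^2}-2\frac{\pa\phi}{\pa x_0}=0,
\qquad \sum_{i=0}^3\Big(\frac{\pa\phi}{\pa x_i}\Big)^2=0 .
\end{equation}
A map $f$ on an open subset $A^3$ of $\RR^3=\{x_0=0\}$ is \emph{horizontally weakly conformal} if
\begin{equation}\label{HWC}
\sum_{i=1}^3\Big(\frac{\pa f}{\pa x_i}\Big)^2=0 .
\end{equation}
Both notions make sense for maps to a Riemann surface $N^2$. A \emph{wedge} at $p\in\RR^3$ is the part of $\RR^3+\ii\Gamma\subset\CC^3$ lying in a ball about $p$, where $\Gamma$ is a non-empty open convex cone. We say that $f$ \emph{extends to a wedge} if it has a continuous extension which is holomorphic on a wedge.

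The main theorem of Baird and Wood \cite[\S5]{BW} says that restriction is a bijection from germs of real-analytic submersions which solve (\ref{HM}) on a full neighbourhood of $A^3$ in $\RR^4$ to real-analytic submersions which solve (\ref{HWC}). (An orientation must be fixed here, since $\phi(-x_0,\cdot)$ has the same restriction as $\phi$; see \S\ref{sub:hm}.) Baird and Pantilie \cite{BP} carried this over to the anti-self-dual Einstein fillings of analytic conformal $3$-manifolds, again for analytic submersions. It is remarked in \cite{BW} that a $C^\infty$ horizontally conformal submersion with nowhere integrable horizontal distribution extends to one side of $\RR^3$; smooth non-analytic conformal foliations are studied by Baird and Eastwood \cite{BE}. These results concern maps which are regular at the boundary from the outset.

We stay with hyperbolic space, but make no such assumption. Let $D\subset\HH^4$ be a connected open set containing a half-ball about each point of $A^3$, and let $\phi:D\to N^2$ be \emph{any} non-constant harmonic morphism. It may be unbounded and may have critical points. We attach to $\phi$ a closed \emph{exceptional set} $E\subset A^3$ and prove the following.

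\smallskip
(R1) \emph{Near each of its points, $E$ is a single point or a real-analytic curve. The map $\phi$ is locally Lipschitz up to $A^3\setminus E$, and its boundary value satisfies {\rm(\ref{HWC})} almost everywhere} (Theorem \ref{th:main}).

(R2) \emph{If $D=\HH^4$, there is at most one exceptional point on the sphere at infinity, unless $\phi$ factors through an orthogonal projection $\HH^4\to\HH^2$} (Theorem \ref{th:global}).

(R3) \emph{A non-constant germ $f$ is such a boundary value if and only if it is Lipschitz, satisfies {\rm(\ref{HWC})} almost everywhere and extends to a wedge. With the orientation fixed, $\phi$ is determined by its boundary values on any set of positive measure} (Theorem \ref{th:converse}).
\smallskip

The theorem of Baird and Wood is recovered when $f$ is a submersion and the wedge is a whole ball. In \S\ref{sec:ex} we show that `Lipschitz' cannot be improved to `$C^1$', and that isolated points and arbitrary real-analytic curves occur locally as non-removable singular sets. The regularity in (R1) comes from the second equation in (\ref{HM}): solutions of the first alone can have any bounded measurable boundary values.

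The idea is as follows. By results of Wood \cite{Wood} and Ville \cite{Ville}, $\phi$ determines a complex surface in $\CP^3$ which meets each twistor fibre over $D$ once. The surface then meets many other lines just once, and so cannot have them as secants or tangents. Degree one arguments were used in \cite{Wood} and by Salamon and Viaclovsky \cite{SV} to prove Liouville theorems; here they give local estimates. After the preliminaries in \S\ref{sec:tw}, we show in \S\ref{sec:cl} that the cluster set of the associated Hermitian structure at a boundary point is, with one trivial exception, a point or a round disc in $S^2$. The exceptional points are those where it contains a hemisphere. We prove (R1) and (R2) in \S\ref{sec:bd}, and (R3) in \S\ref{sec:conv}. The arguments are modelled on the Julia--Wolff theory of holomorphic self-maps of a half-plane. The description of $E$ may be compared with Sakai's theorem on Schwarz functions \cite{Sakai}, and the wedge condition with the microlocal analyticity theorem of Hanges and Treves \cite{HT}; neither is used. For the classical theorems of Fatou, Riesz and Luzin--Privalov, see \cite{CL}.

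\section{Twistor surfaces and their lines}\label{sec:tw}

\subsection{Coordinates}
We use the coordinates of \cite{BW} in matrix form. Identify a point of $\CC^4$ with
\[
X=\mat{z_1}{-\tilde z_2}{z_2}{\tilde z_1},\qquad
z_1,\tilde z_1=x_0\pm\ii x_1,\quad z_2,\tilde z_2=x_2\pm\ii x_3 .
\]
Write $\Re X=\frac12(X+X^*)$ and let $\|X\|$ be the operator norm. A real point $x$ has $x^*x=|x|^2I$ and $\Re x=x_0I$, and $\CC^3$ consists of the traceless matrices. Points of $\CP^3$ are written $[\xi,\eta]$ with $\xi,\eta\in\CC^2$, or $[1,\mu,u,v]$ in an affine chart. Each $X$ defines a line $L_X=\{[\xi,X\xi]\}$. The twistor map $\pi$ sends $L_x$ to $x$ for real $x$; thus $x=\pi[\xi,\eta]$ satisfies
\[
|x|=|\eta|/|\xi|,\qquad x_0=\Re(\xi^*\eta)/|\xi|^2,\qquad
u=z_1-\mu\bar z_2,\qquad v=z_2+\mu\bar z_1 .
\]
The Hermitian form $\langle(\xi,\eta),(\xi',\eta')\rangle=\xi'^*\eta+\eta'^*\xi$ is positive exactly over $\HH^4$, and it is positive definite on $L_X$ if and only if $\Re X>0$. (This is Penrose's description of the future tube \cite{PR}.)

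We identify $[\xi]\in\CP^1$, or its coordinate $\mu$, with the unit vector $U\in S^2\subset\RR^3$ such that $U\xi=\ii\xi$. Orthogonal lines in $\CC^2$ correspond to antipodal vectors, $\{|\mu|\le1\}$ is a hemisphere, and $|\det(\xi,\xi')|=\frac12|U-U'|$ for unit $\xi,\xi'$. A matrix $G\in\mathrm{SL}(2,\CC)$ acts on $\CP^3$ by
\begin{equation}\label{SL}
[\xi,\eta]\mapsto[G\xi,(G^*)^{-1}\eta],
\end{equation}
preserving the Hermitian form. For $G\in\mathrm{SU}(2)$ this covers a rotation of $\RR^3$.

A positive Hermitian structure $J$ on an open subset of $\RR^4$ is the same thing as a section of $\pi$ whose image $S$, the \emph{twistor surface}, is a complex submanifold. Here $U=J(\pa/\pa x_0)$. We identify $S$ with the domain of $J$. Where $\mu$ is finite, integrability reads
\begin{equation}\label{ER}
\mu_{\bar z_1}=\mu\mu_{z_2},\qquad \mu_{\bar z_2}=-\mu\mu_{z_1},
\end{equation}
so that $\mu$ is harmonic for the Euclidean metric. We call $S$ \emph{planar} if it lies in a projective plane.

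\subsection{Harmonic morphisms}\label{sub:hm}
The contact form $\det(\xi,d\eta)-\det(d\xi,\eta)$ is invariant under rotations and translations of $\RR^3$. Its kernel is the horizontal distribution of $\pi$ for the hyperbolic metric. In the affine chart it restricts to the holomorphic $1$-form
\begin{equation}\label{theta}
\theta=dv+u\,d\mu-\mu\,du=\theta_0+2x_0\,d\mu,\qquad
\theta_0=dz_2+\mu^2d\bar z_2-2\ii\mu\,dx_1,
\end{equation}
on $S$. The covector $\theta_0$ on $\RR^3$ is null, and its direction determines $\mu$.

\begin{theorem}[\cite{Wood,Ville}; see also {\cite[\S5]{BW}}]\label{th:WV}
A non-constant harmonic morphism from a connected open subset of $\HH^4$ to a Riemann surface is holomorphic with respect to a positive or negative Hermitian structure on the whole of its domain. A map $\phi$ which is holomorphic with respect to a positive Hermitian structure on an open subset of $\{x_0\ne0\}$ is a hyperbolic harmonic morphism if and only if $d\phi\wedge\theta=0$.
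\end{theorem}

The extension of the structure over the critical points is due to Ville. We call $\phi$ \emph{positive} or \emph{negative} accordingly; if it is both, we fix one sign. The structure $J$ is then determined by $\phi$. A reflection of $\RR^3$ changes the sign, so that we may take $J$ positive in our proofs.

\subsection{Lines which meet the surface once}
Say that a line meets a surface \emph{simply} if it does so at exactly one point, with multiplicity one.

\begin{lemma}\label{lem:deg}
Let $S$ be an irreducible closed complex hypersurface of an open set $P\subset\CP^3$. If one member of a connected family of lines in $P$ meets $S$ simply, then every member meets $S$ simply or lies in $S$. In the latter case $S$ is planar.
\end{lemma}
\begin{proof}
The bundle $\mathcal O(S)$ has degree one on every member $L$, which gives the alternative. Suppose $L\subset S$. If the defining section vanishes to order $k$ along $L$, its leading term is a non-zero section of $\mathcal O(1)\otimes\mathrm{Sym}^k(\mathcal O(-1)^2)$. Hence $k=1$, the surface is smooth and tangent to a fixed plane along $L$, and the normal bundle of $L$ in $S$ is $\mathcal O(1)$. The equation of that plane vanishes on $S$ to some order $l\ge2$ along $L$. As $\mathcal O(1-l)$ has no non-zero sections, it vanishes identically.
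\end{proof}

For $p\in\RR^3$ and $0<r\le\infty$ put
\[
B_r(p)=\{x\in\HH^4:|x-p|<r\},\quad B_r=B_r(0),\quad T_r=\{X:\Re X>0,\ \|X\|<r\}.
\]
The set $T_r$ is convex, it contains $B_r$, and $L_X\subset\pi^{-1}(B_r)$ for $X\in T_r$. We deduce:

\begin{corollary}\label{cor:tube}
Let $J$ be a positive Hermitian structure on $B_r$. If $S$ is not planar, or if $U$ omits a value, then $L_X$ meets $S$ simply for all $X\in T_r$. In particular, $\mu$ extends to a holomorphic map $T_r\to\CP^1$ with the same range.
\end{corollary}

\section{Cluster sets of Hermitian structures}\label{sec:cl}

Let $J$ be a positive Hermitian structure on $D$. For $p\in A^3$, the \emph{cluster set} $C_p\subset S^2$ is the set of limits of $U(x_j)$ for sequences $x_j\to p$ in $D$. The \emph{exceptional set} is
\[
E=\{p\in A^3: C_p\text{ contains a closed hemisphere}\}.
\]
It is closed in $A^3$, since limits of points of $C_{p_j}$ lie in $C_p$ when $p_j\to p$.

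A plane contains exactly one twistor fibre over $S^4$ and meets the others simply. So, if $S$ is planar, $J$ extends smoothly to $S^4$ minus one point. If that point is $0\in A^3$, then after a rotation $\mu=-z_2/\bar z_1$, and $C_0=S^2$. We now study the other case.

\subsection{A Julia lemma}
\begin{lemma}\label{lem:Julia}
Let $S$ be non-planar and $B_r\subset D$. Suppose that $[\xi,\eta]\in S$ and $[\xi']\in C_0$, where $|\xi|=|\xi'|=1$ and $|\eta|<r|\det(\xi,\xi')|$. Then $\xi'^*\eta\ne0$.
\end{lemma}
\begin{proof}
Choose $w_j'\in S$ tending to $w'=[\xi',0]$. If $\xi'^*\eta=0$, then $\langle\cdot,w'\rangle$ vanishes at $w=[\xi,\eta]$, but not identically on $S$. By Hurwitz's theorem there are $w_j\to w$ in $S$ with $\langle w_j,w_j'\rangle=0$. The line through $w_j$ and $w_j'$ is positive definite. It equals $L_{X_j}$, where $X_j$ tends to the matrix $X$ with $X\xi=\eta$, $X\xi'=0$. Since $\|X\|=|\eta|/|\det(\xi,\xi')|<r$, we have $X_j\in T_r$ for large $j$, contrary to Corollary \ref{cor:tube}.
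\end{proof}

Applying this at a point $tI\in B_r$, where $\eta=t\xi$, we see that $-U(tI)\notin C_0$. Thus $C_0\ne S^2$.

\subsection{Tangent surfaces}
Let $C\neq S^2$ be a closed subset of $S^2$. Call a positive Hermitian structure on the whole of $\HH^4$, or its twistor surface, \emph{adapted to $C$} if all points $[\xi,\eta]$ of the surface satisfy
\[
[\xi]\in C\qquad\text{and}\qquad \xi'^*\eta\ne0\quad\text{for all }[\xi']\in C .
\]
This notion is invariant under dilations and, by Corollary \ref{cor:tube}, equivariant under (\ref{SL}).

\begin{lemma}\label{lem:compact}
The structures adapted to $C$ form a compact family. If $S$ is non-planar and $0\in A^3$, then for any $t_j\to0$ a subsequence of the structures $J(t_jx)$ converges, locally uniformly on $\HH^4$ with all derivatives, to a structure adapted to $C_0$.
\end{lemma}
\begin{proof}
In the second statement put $C=C_0$. Rotate so that $\infty\notin C$, and decrease $r$ so that $\mu$ is bounded on $B_r$. Corollary \ref{cor:tube} and Montel's theorem give limits $\mu:T_\infty\to C$ which satisfy (\ref{ER}). For $c\in C$ the function
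\[
u+\bar cv=z_1+\bar cz_2+\mu(\bar c\tilde z_1-\tilde z_2)
\]
is not identically zero on $T_\infty$, because $\mu$ stays bounded as $z_1\to\infty$. By Hurwitz's theorem, together with Lemma \ref{lem:Julia} for the second statement, it has no zero where $\mu\ne c$. Where $\mu=c$ its real part is positive.
\end{proof}

For $b>0$ let $S_b=\{[1,\mu,u,-b\mu u]:\Re u>0,\ b|\mu|^2<1\}$.

\begin{proposition}\label{prop:adapted}
Let $S$ be adapted to $C$. Then either $C$ is a point and the structure is constant, or $C$ is a round disc. If $C=\{b|\mu|^2\le1\}$ then $S=S_b$.
\end{proposition}
\begin{proof}
If $\mu$ is constant, rotate so that $\mu=0$. Then $\eta=(z_1,z_2)$, which forces $C=\{0\}$. So suppose that $C$ is not a point. Then $\mu$ is an open map on every adapted surface.

\emph{Step 1: the level curves of $\mu$ are graphs.} Take any value of $\mu$ and rotate it to $0$. As $0$ is interior to $C$, we have $|v|\le M|u|$ on $S$ for some $M$. The curve $S\cap\{\mu=0\}$ therefore projects properly onto the half-plane $\Re u>0$. The affine line $\{\mu=0,\,u=u_0\}$ is the limit as $\eps\to0$ of the lines $L_{\diag(u_0,1/\eps)}$, each of which meets $S$ simply. So it meets $S$ with total multiplicity at most one. Hence, near the level curve, $S$ is a graph $v=V(\mu,u)$, and $a(u)=V(0,u)$ is holomorphic on the half-plane with $|a|\le M|u|$.

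\emph{Step 2: a superharmonic function.} For every $y\in\CC$, the line defined by
\[
X=\mat{u}{y}{a}{V_\mu+a'y}\qquad(V_\mu=V_\mu(0,u))
\]
is tangent to $S$. So $X\notin T_\infty$, that is, $4\Re u\,\Re(V_\mu+a'y)\le|y+\bar a|^2$. The choice $y=-\bar a+2(\Re u)\overline{a'}$ gives
\[
\Psi:=\Re(a'\bar a-V_\mu)-(\Re u)|a'|^2\ge0,
\]
and differentiation gives $\Delta\Psi=-4(\Re u)|a''|^2$.

Fix $t_j\to0$ such that the structures $J(t_jx)$ converge, and let $S'$ be the adapted limit surface. Under these dilations $a$ and $\Psi$ become $a(t_ju)/t_j$ and $\Psi(t_ju)/t_j$. The bound on $a$ shows that $S'$ meets $\{\mu=0\}$, so Step 1 applies to $S'$ and the graphs converge. In particular $\Psi(t_j)=O(t_j)$. By the Riesz decomposition of a non-negative superharmonic function,
\[
\Psi(t)\ge\frac2\pi\iint\log\Big|\frac{u+t}{u-t}\Big|\,(\Re u)|a''|^2 .
\]
Dividing by $t=t_j$ and using Fatou's lemma, we obtain
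\[
\iint\frac{(\Re u)^2}{|u|^2}\,|a''|^2<\infty .
\]
This integral is invariant under dilation, and its part over $|u|<\delta$ tends to zero with $\delta$. So the limit of $a(t_ju)/t_j$ is a multiple of $u$. The argument applies to every value taken by $\mu$ on $S$, with the same $S'$. Thus, for $\mu$ near $0$, the surface $S'$ is given by
\[
v=k(\mu)u,\qquad \Re\big(u(1+\bar\mu k(\mu))\big)>0,
\]
with $k$ holomorphic.

\emph{Step 3: $C$ is a disc.} Using (\ref{SL}) with $G$ upper triangular, we may assume that $k(0)=0$. By Corollary \ref{cor:tube}, points $[1,0,u',0]$ and $[1,\mu,u,k(\mu)u]$ of $S'$ with $\mu\neq0$ cannot be orthogonal: $u+\bar u'\ne0$. Hence $\Re(u(1+\bar\mu k))>0$ implies $\Re u\ge0$, so that $\bar\mu k(\mu)$ is real. The holomorphic function $k/\mu$ is then a real constant $-b$. By analytic continuation $S'$ contains the connected surface $\{v=-b\mu u,\ \Re u>0,\ b|\mu|^2<1\}$. As $C\ne S^2$, we have $b>0$ and $C\supset\{b|\mu|^2\le1\}$. The condition $\xi'^*\eta\ne0$ on that surface gives the opposite inclusion.

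\emph{Step 4: uniqueness.} By (\ref{SL}) it suffices to treat $C=\{|\mu|\le1\}$. Then $|\mu|<1$ and $|v|<|u|$ on $S$. For $t>0$ the curve $S\cap\{u=t\}$ contains the point over $tI$, and it is bounded. Its limit points outside $S$ satisfy $t+\Re(\bar\mu v)=0$, whence $v=-t\mu$. By the maximum principle $v+\mu u=0$ on the curve. As $t$ is arbitrary, $v+\mu u=0$ on $S$, and $S=S_1$.
\end{proof}

Combining the last two results we obtain:

\begin{theorem}\label{th:cluster}
If $S$ is not planar, each cluster set $C_p$ is a point or a round disc. As $t\to0$, the structures $J(p+tx)$ converge to the unique structure adapted to $C_p$.
\end{theorem}

We call the twistor surface of this limit the \emph{tangent surface} at $p$. Whether or not $S$ is planar, two consequences follow for $p\notin E$. After a rotation, $|\mu|\le q<1$ on some half-ball $B_r(p)$; and if $U$ has a non-tangential limit at $p$, then $C_p$ is that one point.

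\section{The boundary of an arbitrary harmonic morphism}\label{sec:bd}

\subsection{The Lipschitz estimate}
\begin{lemma}\label{lem:Schwarz}
Suppose that $|\mu|\le q$ on $B_r$, where $0<q<1$ and $r<\infty$. Then there is $r'\in(0,r/16)$, depending only on $q$ and $r$, such that on $B_{r'}$ the form $\theta$ is bounded and nowhere zero, and $\ker\theta$ is a graph of bounded slope over the $z_1$-plane.
\end{lemma}
\begin{proof}
Put $\kappa=\sqrt q$. If $r'$ is small, $x\in B_{r'}$ and $\|M\|\le1$, then
\[
\zeta\mapsto x+2x_0\zeta M(I-\zeta M)^{-1}
\]
maps $|\zeta|<\kappa$ into $T_r$: its real part is $x_0\Re\big((I+\zeta M)(I-\zeta M)^{-1}\big)>0$. Corollary \ref{cor:tube} and the Schwarz--Pick lemma give $2x_0|d\mu(M)|\le\kappa(1-|\mu|^2)$. So $\theta$ is bounded. Taking $M$ antidiagonal gives $2x_0(|\mu_{z_2}|+|\mu_{\bar z_2}|)\le\kappa(1-|\mu|^2)$. By (\ref{theta}), the modulus of the coefficient of $dz_2$ in $\theta$ exceeds that of $d\bar z_2$ by at least $(1-\kappa)(1-q^2)$.
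\end{proof}

\begin{proposition}\label{prop:Lip}
Let $\phi:B_r\to N^2$ be a positive harmonic morphism with $|\mu|\le q<1$. Then $\phi$ has a Lipschitz extension to the closure of a smaller half-ball $B_\delta$. Almost everywhere on its flat boundary, $\mu$ has a non-tangential limit and the boundary value $f$ satisfies $df\wedge\theta_0=0$. In particular {\rm(\ref{HWC})} holds almost everywhere.
\end{proposition}
\begin{proof}
Fix a conformal metric on $N^2$. On $B_{r'}$ write $d\phi=g\theta$, and put $\lambda=|g|(1+|\mu|^2)$. Let $Y$ be the shortest Euclidean vector in $\ker\theta$ with $dx_0(Y)=1$. It is a bounded smooth vector field, and $\phi$ is constant along it. Both $\lambda$ and $Y$ are invariant under rotations and translations of $\RR^3$. We claim that
\begin{equation}\label{mono}
Y\lambda\ge-(16/r)\lambda .
\end{equation}

To check this at a point $x$, translate and rotate so that $x=x_0I$ and $\mu(x)=0$. At $x$ we then have $d\mu=m_1dz_1+m\,dz_2$ by (\ref{ER}), and
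\[
du=dz_1,\qquad dv=dz_2+x_0d\mu,\qquad \theta=2x_0m_1dz_1+(1+2x_0m)dz_2 .
\]
Here $1+2x_0m\ne0$, since $\theta\neq0$ and $dx_0\neq0$ on $\ker\theta$. The vector $JY$ lies in $\ker\theta$ and is orthogonal to $Y$, so $dx_0(JY)=0$, and hence $dz_1(Y)=1$. Now $d\theta=2du\wedge d\mu=2m(1+2x_0m)^{-1}dz_1\wedge\theta$. Contracting $dg\wedge\theta+g\,d\theta=0$ with $Y$ gives
\begin{equation}\label{transport}
Y\lambda=-2\lambda\Re\frac{m}{1+2x_0m}.
\end{equation}
If $|m|\le4/r$, this gives (\ref{mono}). Otherwise write $1/m=\alpha+\ii\beta$, and consider
\[
X=\mat{x_0}{0}{z}{s+\ii\beta},\qquad 0<s\le r/3,\quad |z|<2\sqrt{x_0s}.
\]
These matrices lie in $T_{r-r'}$. So $z\mapsto\mu(X)$ is holomorphic with values in a hemisphere, and it vanishes at $z=0$. By the Schwarz--Pick lemma $|d\mu/dz|\le1/(2\sqrt{x_0s})$ there. On the other hand, the tangent plane of $S$ is $(1+x_0m)d\mu=m_1du+m\,dv$, while along our family $du=0$ and $dv=dz+(s+\ii\beta)d\mu$. Thus $(\alpha+x_0-s)\,d\mu/dz=1$, and
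\[
2\sqrt{x_0s}\le|\alpha+x_0-s|\qquad(0<s\le r/3).
\]
If $\alpha+x_0>0$, the choice $s=\alpha+x_0$ is contradictory. So $\alpha<0$, and $s=x_0$ gives $\alpha+2x_0\le0$. Hence $\Re\big(m/(1+2x_0m)\big)\le0$, and (\ref{mono}) again follows from (\ref{transport}).

For small $\delta$, the forward flow of $Y$ carries every point of $B_\delta$, in time less than $\delta$, into a fixed compact subset of $B_{r'}\cap\{x_0=\delta\}$. Therefore $\phi(B_\delta)$ is relatively compact and, by (\ref{mono}), $\lambda$ is bounded on $B_\delta$. So $d\phi$ is bounded and $\phi$ has a Lipschitz extension.

By Fatou's theorem the bounded harmonic function $\mu$ has non-tangential limits almost everywhere, and at such points $x_0d\mu\to0$ by interior estimates. Restrict $d\phi\wedge\theta=0$ to $x_0=t$ and let $t\to0$. Then $d\phi\to df$ weak-$*$ in $L^\infty$, and $\theta\to\theta_0$ boundedly almost everywhere. So $df\wedge\theta_0=0$.
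\end{proof}

\subsection{The exceptional set}
Throughout this subsection $0$ is a non-isolated point of $E$. In particular $S$ is not planar.

\begin{lemma}\label{lem:graph}
After a rotation, $C_0=\{|\mu|\le1\}$, and near $0$ the set $E$ has the form $\{(x_1,z_2)=(s,\zeta(s)):s\in E_0\}$, where $E_0\subset\RR$ and $\zeta$ has Lipschitz constant at most $\frac12$.
\end{lemma}
\begin{proof}
Let $p',p''$ be distinct points of $A^3$ with $B_r(p')\subset D$. Let $e$ be the unit vector along $p''-p'$, and $R_e$ the reflection in $e^\perp$. Take $p'$ as origin. If $x\to p''$ and $U(x)\to U$, then the line orthogonal to $\eta=x\xi$ tends to $R_eU$, because $e$ acts on $S^2$ as the half-turn about $e$. Lemma \ref{lem:Julia} therefore shows that
\begin{equation}\label{refl}
U\in C_{p''},\quad |p''-p'|<r|U\cdot e|\quad\Longrightarrow\quad R_eU\notin\operatorname{int}C_{p'}.
\end{equation}
Now let $p',p''\to0$ in $E$. Passing to a subsequence, $e$ converges, and hemispheres contained in $C_{p'},C_{p''}$ converge to hemispheres $H',H''\subset C_0$. By (\ref{refl}), $R_eH''$ and $H'$ have disjoint interiors. If we keep $p'=0$, the same is true of $R_eH''$ and $C_0$, so the disc $C_0$ is a hemisphere. Rotate it to $\{|\mu|\le1\}$. For any sequences we now have $H'=H''=C_0$, which forces $e=\pm\pa/\pa x_1$. This proves the lemma.
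\end{proof}

Decrease $r$ so that this description of $E$ holds for $|x|<r$, and $|\mu|<2$ on $B_r$. Let $\Omega=\{u:\Re u>0,\ |u|<r/8\}$.

\begin{lemma}\label{lem:curve}
If $E_0\cap(-r/8,r/8)$ has positive measure, then $E$ is a real-analytic curve near $0$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:Julia} with $[\xi']$ on the equator. It shows that $|v|\ne|u|$ on $S\cap\{\mu=0,\ |\eta|<r/\sqrt2\}$. So the part of this level curve with $|v|<|u|$ and $u\in\Omega$ is proper over $\Omega$. It has one sheet, counted with multiplicity, because the tangent surface at $0$ is $S_1$. Near this part, $S$ is therefore a graph $v=V(\mu,u)$, and $a(u)=V(0,u)$ is holomorphic on $\Omega$ with $|a|<|u|$.

Let $p=(s,\zeta)\in E$ with $0<|s|<r/8$. Twistor coordinates centred at $p$ are
\[
\hat u=u-\ii s+\mu\bar\zeta,\qquad \hat v=v-\zeta+\ii s\mu .
\]
The disc $C_p$ contains a hemisphere and omits $\infty$, so $0$ is interior to it. Near $\mu=0$, the tangent surface at $p$ is thus of the form $\hat v=k_p(\mu)\hat u$. By Theorem \ref{th:cluster}, $S$ contains a graph
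\[
\hat v=\hat V(\mu,\hat u)=k_p(\mu)\hat u+o(|\hat u|),
\]
for $\hat u\to0$ in any Stolz angle and $\mu$ in a fixed small disc depending on the angle. Since $|\zeta|<|s|$, it agrees with the graph of $V$ near $\mu=0$. Hence, as $u\to\ii s$ non-tangentially,
\[
a-\zeta=O(|u-\ii s|),\qquad a'\to k_p(0),\qquad u+V_\mu(0,u)-a'\bar\zeta=O(|u-\ii s|).
\]
If $a'\equiv0$, then $a\equiv0$ and $\zeta=0$; put $\tilde a=0$. Otherwise $k_p(0)\ne0$ for almost all $s$, by the Luzin--Privalov theorem; put $\tilde a=(u+V_\mu(0,u))/a'$. In both cases $\tilde a$ is meromorphic on $\Omega$, and $\tilde a-\bar\zeta=O(|u-\ii s|)$ for almost all of the $s$ considered. Now
\[
V(\mu,u-\mu\tilde a)-a+\mu u
=\hat V\big(\mu,\,u-\ii s-\mu(\tilde a-\bar\zeta)\big)-(a-\zeta)+\mu(u-\ii s).
\]
The Taylor coefficients in $\mu$ of the left side are meromorphic on $\Omega$. The right side is $O(|u-\ii s|)$, uniformly for small $\mu$, so they have non-tangential limit zero on a set of positive measure. By Luzin--Privalov they vanish. Thus, away from the poles of $\tilde a$, the line $L_{\gamma(u)}$ with
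\[
\gamma(u)=\mat{u}{-\tilde a(u)}{a(u)}{-u}
\]
lies in $S$ near $\mu=0$.

Since $\gamma(u)$ is traceless, the part of this line over $\HH^4$ is an open hemisphere, namely
\[
(1-|\mu|^2)\Re u+\Re\big(\bar\mu(a-\overline{\tilde a})\big)>0 .
\]
If $\|\gamma(u)\|<r$, this hemisphere lies over $B_r$, so it lies in $S$ and misses $|\mu|=2$. Consequently
\begin{equation}\label{reflect}
|a-\overline{\tilde a}|\le\tfrac32\Re u,
\end{equation}
and so $\|\gamma(u)\|\le4|u|\le r/2$. The set $\{u\in\Omega:\|\gamma(u)\|<r\}$ is therefore open and closed. It is non-empty, since $\gamma(u)\to p$ at the points above. So $\tilde a$ has no poles and (\ref{reflect}) holds on $\Omega$.

By Schwarz reflection, $a+\tilde a$ and $\ii(a-\tilde a)$ continue holomorphically across the imaginary axis and are real on it. Hence $s\mapsto\gamma(\ii s)$ is a real-analytic curve in $\RR^3$ through $0$, with $x_1=s$. Its points lie in $E$, since hemispheres contained in $S$ accumulate on their twistor fibres. By Lemma \ref{lem:graph} the curve is all of $E$ near $0$.
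\end{proof}

\begin{lemma}\label{lem:null}
The set $E_0\cap(-r/8,r/8)$ has positive measure.
\end{lemma}
\begin{proof}
Suppose not, so that $E$ has length zero near $0$. We shall show that $E$ is finite near $0$, which is a contradiction. Let $K\subset B_r$ be the zero set of $\theta$. It is a proper analytic subset of $S$, as a contact distribution has no integral surfaces. By Lemma \ref{lem:Schwarz}, its limit points in $\RR^3\cap\{|x|<r\}$ lie in $E$.

\emph{Step 1: $K$ is discrete near $0$.} Let $K_1$ be the union of the curves in $K$. They are horizontal and holomorphic, so $K_1$ is a branched minimal surface in $\HH^4$ \cite{Friedrich}. Let $\rho$ be the hyperbolic distance from a half-ball centred on $\RR^3$, defined outside that half-ball, and put $\chi=\int_\rho^\infty dt/\cosh t$. The traces of the hyperbolic Hessians of $x_0$ and $\chi$ on a $2$-plane are
\[
2x_0(\tau_1-1),\qquad 2(\tau_2-1)\frac{\tanh\rho}{\cosh\rho},
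\]
where $\tau_1,\tau_2\le1$ are the squared norms of $d\log x_0$ and $d\rho$ on the plane. So $x_0$ and $\chi$ are superharmonic on $K_1$. Moreover $\chi=\pi/2$ on the curved boundary of the half-ball, and at a fixed point of $\HH^4$ it is $O(R)$ as the radius $R$ of the half-ball tends to zero.

Choose a small $\delta$ such that $\{|x|=\delta\}$ misses $E$. Then $x_0\ge c$ on $K\cap\{|x|=\delta\}$ for some $c\in(0,\min(\delta,\pi/2))$. Cover $E\cap\{|x|\le\delta\}$ by finitely many balls centred on $\RR^3$, with radii $R_j$ and associated functions $\chi_j$. The part of $K_1\cap\{|x|\le\delta\}$ outside these balls is compact, and $x_0+\sum\chi_j\ge c$ on it by the minimum principle. Letting $\sum R_j\to0$ gives $x_0\ge c$ on $K_1\cap B_\delta$. So $K\cap B_c$ is discrete.

\emph{Step 2: a degree.} Call a half-ball $Q$ with closure in $\{|x|<c\}$ \emph{admissible} if the closure of its curved boundary misses $E\cup K$. For any centre near $0$, almost all small radii are admissible. Take any $p\in\RR^3$ near $0$ as origin. For $G\in\mathrm{SL}(2,\CC)$ near $I$ and small $\eps>0$, define $J_{G,\eps}$ on a neighbourhood of $\overline Q$ by
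\[
[\xi_{G,\eps}(x)]=\big[G\,\xi\big(G^*(x+\eps I)G\big)\big],
\]
using Corollary \ref{cor:tube}. Its twistor surface is a projective image of part of $S$, so it is a Hermitian structure. Let $\theta_{G,\eps}$ be its form (\ref{theta}).

For $(G,\eps)$ close to $(I,0)$, this form has no zero on $\pa Q$. On the flat part of $\pa Q$ it equals $\theta_0\ne0$. Near the rim, Lemma \ref{lem:Schwarz} applies to $J_{G,\eps}$ with uniform constants, since the rim misses $E$. On the remaining compact part, $\theta_{G,\eps}$ is close to $\theta\ne0$. The zeros in $Q$ thus form a compact analytic subset of a surface in $\CC^3$, so they are finite in number, and each has positive index. The sum $n(Q)$ of the indices is the degree of $\theta_{G,\eps}:\pa Q\to\CC^2\setminus\{0\}$ in the frame $dz_1-\mu\,d\bar z_2$, $dz_2+\mu\,d\bar z_1$ of $(1,0)$-forms of $J_{G,\eps}$. So $n(Q)$ does not depend on $(G,\eps)$; taking $G=I$ shows that it does not depend on $p$.

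\emph{Step 3: $n(Q)\ge1$ if $Q$ is centred at $p\in E$.} Choose $G$ near $I$ such that the disc $GC_p$ is strictly larger than a hemisphere. After a rotation it is $\{b|\mu|^2\le1\}$ with $b<1$. By Theorem \ref{th:cluster}, as $\eps\to0$ the structures $J_{G,\eps}(\eps x)$ converge to the structure of $S_b$ evaluated at $x+I$. The twistor surface of this limit is given by $v=-\mu(bu+b+1)$, and on it
\[
\theta=-(1+b)\mu\,du+\big((1-b)u-1-b\big)d\mu .
\]
This has a non-degenerate zero at $\mu=0$, $u=(1+b)/(1-b)$, which lies over $\HH^4$. So $\theta_{G,\eps}$ has a zero in $Q$ for small $\eps$.

Finally, fix an admissible $Q$ centred at $0$. Any $l$ points of $E$ in its base are the centres of disjoint admissible half-balls $Q_i\subset Q$, and then $l\le\sum n(Q_i)\le n(Q)$. So $E$ is finite near $0$.
\end{proof}

\subsection{The boundary value theorem}
Theorems \ref{th:WV} and \ref{th:cluster}, Proposition \ref{prop:Lip}, and Lemmas \ref{lem:curve} and \ref{lem:null} now give our main result.

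\begin{theorem}\label{th:main}
Let $A^3\subset\RR^3$ be open, and let $D\subset\HH^4$ be a connected open set containing a half-ball about each point of $A^3$. Let $\phi:D\to N^2$ be a non-constant harmonic morphism to a Riemann surface, with exceptional set $E$.

{\rm(i)} The set $E$ is closed in $A^3$. Each of its points is isolated or has a neighbourhood in which $E$ is a one-dimensional real-analytic submanifold.

{\rm(ii)} The map $\phi$ extends to $D\cup(A^3\setminus E)$, and the extension is locally Lipschitz for the Euclidean metric. Its restriction to $A^3\setminus E$ is horizontally weakly conformal almost everywhere.
\end{theorem}

An isometry of $\HH^4$ acts on cluster sets by orthogonal transformations, so for $D=\HH^4$ the exceptional set is well defined in the sphere at infinity $S^3$.

\begin{theorem}\label{th:global}
Let $\phi:\HH^4\to N^2$ be a non-constant harmonic morphism. Then either $E$ has at most one point, so that in the ball model $\phi$ is locally Lipschitz on the closed ball minus one boundary point; or $E$ is a circle, and $\phi$ is the orthogonal projection onto the totally geodesic plane bounded by $E$, followed by a holomorphic map.
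\end{theorem}
\begin{proof}
Suppose that $E$ contains two points, which we move to $0$ and $\infty$. Then $S$ is not planar. Lemma \ref{lem:Julia} with $r=\infty$ shows that $\xi'^*\eta\ne0$ on $S$ for all $[\xi']\in C_0$; in particular $[\eta]$ lies in an open hemisphere. The isometry $x\mapsto x^{-1}$ exchanges $0$ with $\infty$ and $\xi$ with $\eta$, so $[\xi]$ also lies in an open hemisphere. Its closure must be $C_0$. Thus $S$ is adapted to $C_0$, and $S=S_1$ after a rotation. On $S_1$ we have $\theta=-2\mu\,du$ and
\[
u=\ii x_1+\sqrt{x_0^2+x_2^2+x_3^2}.
\]
This is the orthogonal projection onto the plane $z_2=0$. Its fibres are connected, so $\phi$ is a holomorphic function of $u$. Finally, $\mu=-z_2/(\bar z_1+u)$ shows that $E$ is the $x_1$-axis together with $\infty$.
\end{proof}

\section{Finding harmonic morphisms from boundary values}\label{sec:conv}

In matrix terms, a wedge at $0$ may be taken to be the convex set
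\[
W=\{X:\operatorname{tr}X=0,\ \|X\|<r,\ \Re X\in\Gamma\},
\]
where $\Gamma$ is an open convex cone of traceless Hermitian matrices. Put $\sigma=\diag(1,-1)$. The map
\[
\varpi:W\times\CP^1\to\CP^3,\qquad (X,[\xi])\mapsto[\xi,X\xi],
\]
is a submersion. Its fibres are the intersections of $W$ with complex null lines, so they are connected. It pulls the contact form back to $\det(\xi,dX\,\xi)$, the complexification of $\theta_0$. As the questions are local, we take $N^2=\CC$ until Theorem \ref{th:converse}.

\subsection{From half-balls to wedges}
\begin{proposition}\label{prop:towedge}
In Proposition \ref{prop:Lip}, $f$ extends to a holomorphic function $F$ on a wedge with $\sigma\in\Gamma$. The function $F$ determines the positive harmonic morphism $\phi$, and is non-constant if $\phi$ is.
\end{proposition}
\begin{proof}
Decrease $r$ so that $\phi$ is continuous on $\overline{B_r}$, and choose $q'\in(q,1)$. Let $W$ consist of the traceless $X$ with $\|X\|<r/3$ such that $\xi^*(\Re X)\xi>0$ whenever $|\mu|\le q'$. For $X\in W$ and $0\le s\le r/2$, the disc $L_{X+sI}\cap\{|\mu|\le q'\}$ lies over $B_r$ and its boundary misses $S$. It meets $S$ simply for $s=r/2$, and hence for $s=0$, say at $w(X)$.

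The graph of $X\mapsto[\xi(X)]$ is an open part of $\varpi^{-1}(S)$, so $w:W\to S$ is a holomorphic submersion. Put $F=\phi\circ\pi\circ w$. For $x\in\RR^3$ we have $|\pi w(X)-x|\le\|X-x\|$, so $F$ extends $f$ continuously. Since $dF\wedge\theta_0=0$, the direction of $dF$ determines $\xi(X)$, and so $w(X)$. Thus $F$ determines $\phi$ on an open set, and hence everywhere.
\end{proof}

We shall use the following standard fact about boundary values.

\begin{lemma}\label{lem:edge}
Let $F$ be an extension to a wedge of a Lipschitz function $f$, and let $P$ be a polynomial. If $P(f,df)=0$ on a set of positive measure in the real edge of the wedge, then $P(F,dF)\equiv0$.
\end{lemma}
\begin{proof}
Work near a density point of the set, and let $\ii n$, with $n\in\RR^3$, point into the wedge. For small real $h$, the function $\zeta\mapsto\big(F(x+h+\zeta n)-F(x+\zeta n)\big)/|h|$ is holomorphic on a half-disc $|\zeta|<\delta$, $\Im\zeta>0$, and continuous on its closure. Uniformly in $x$ and $h$, it is bounded on the diameter and is $O(1/\Im\zeta)$ by Cauchy's estimates. Multiplying by $\delta^2-\zeta^2$ and using the maximum principle, we find that $dF(x+\zeta n)$ is bounded for $|\zeta|<\delta/2$. Its Fatou limits equal $df$ almost everywhere, as this is its distributional limit. By the theorems of Riesz and Fubini, for small $t>0$ the function $P(F,dF)(x+\ii tn)$ vanishes on a set of $x$ of positive measure. So $P(F,dF)\equiv0$.
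\end{proof}

\subsection{From wedges to half-balls}
\begin{proposition}\label{prop:fromwedge}
Let a non-constant germ $f$ at $0$ extend to a function $F$ on a wedge $W$ with $\sum_{i=1}^3(\pa F/\pa x_i)^2=0$. Then $f$ is the boundary value of a harmonic morphism on a half-ball for which $0$ is not exceptional.
\end{proposition}
\begin{proof}
\emph{Step 1: the surface.} As in the analytic case \cite{BP}, we use the characteristics of $F$. The gradient $\nabla F$ is a nilpotent matrix. Let $Z\subset W\times\CP^1$ be the closure of the graph of $X\mapsto\ker\nabla F(X)$, defined where $\nabla F\ne0$. It is an irreducible hypersurface. Differentiating the equation shows that $\nabla F$ and $F$ are constant on the lines $X+\CC\nabla F(X)$ in $W$, so $Z$ is a union of fibres of $\varpi$. Hence $S=\varpi(Z)$ is an irreducible closed hypersurface of the open set $\widehat W=\varpi(W\times\CP^1)$. The function $F$ descends to a holomorphic function $\Phi$ on $S$ with $d\Phi\wedge\theta=0$.

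If $\nabla F(X)\neq0$, then $L_X$ meets $S$ simply. So does every line which can be deformed to $L_X$ within $\widehat W$. Otherwise, by Lemma \ref{lem:deg}, $S$ would contain a neighbourhood of a line in a projective plane, and $\Phi$ would be constant.

Rotate so that $\sigma\in\Gamma$. If $H$ is traceless Hermitian and $\xi^*H\xi=\Re(\xi^*\eta)$, then $[\xi,\eta]\in L_{x+H}$ for some $x\in\RR^3$, with $|x|\le|\eta|/|\xi|+\|H\|$. For $[\xi]$ near the equator, $\xi^*H\xi$ takes both signs as $H$ ranges over $\Gamma$; away from the equator we can use $H=t\sigma$. It follows that, for some $q<1$ and $\delta>0$,
\begin{equation}\label{What}
|\eta|<\delta|\xi|\ \text{ and }\ \big(q\le|\mu|\le1/q\ \text{ or }\ \Re(\xi^*\eta)\,\xi^*\sigma\xi>0\big)
\quad\Longrightarrow\quad[\xi,\eta]\in\widehat W .
\end{equation}
In particular $L_X$ lies in $\widehat W$, and meets $S$ simply, whenever $\|X\|<\delta$ and $\Re X$ is a positive multiple of $\sigma$, whether or not $X$ is traceless.

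\emph{Step 2: $S$ does not contain the equator of $L_0$.} Suppose that it does. For $\tau,z$ small and $\Re\tau>0$ put
\[
X(\tau,z)=\mat{\tau}{-\bar z}{z}{-\bar\tau},\qquad\text{so that}\quad \Re X(\tau,z)=(\Re\tau)\sigma .
\]
If $|z|=|\tau|$, the corresponding line meets the equator of $L_0$ at $\mu=\tau/\bar z$, and so meets $S$ nowhere else.

Fix a small $t>0$, and consider the disc $\{X(t,z):|z|\le t\}$ in $W$. At a boundary point $X$ of this disc, the null line through $0$ and $X$ is a characteristic, so $F(X)=f(0)$. At an interior point, let $[1,\mu,u,v]$ be the intersection of $L_X$ with $S$. If $|\mu|=1$, then $u=t-\mu\bar z$ has positive real part and $v=-\mu\bar u$. The line defined by $X(u/2,-\mu\bar u/2)$ then passes through this point as well as through the equator of $L_0$, which is impossible.

Hence $|\mu|<1$ throughout the open disc, or $|\mu|>1$ throughout. As $F_{\bar z}=\mu^2F_z$ on the disc, $F$ or $\bar F$ is locally quasiregular there, and so is open or constant. Being constant on the boundary circle, it is constant. As $t$ varies, these discs fill an open subset of a totally real $3$-plane in $\CC^3$. So $F$ is constant, a contradiction.

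\emph{Step 3: the harmonic morphism.} By Step 2, $S\cap L_0$ is finite near the equator. Tilting $\sigma$ slightly within $\Gamma$, we may assume that it misses the equator. We may then choose $q$ and $\delta$ in (\ref{What}) so that $S$ has no point with $|\eta|<\delta|\xi|$ and $q\le|\mu|\le1/q$.

Suppose first that, for small $t>0$, $L_{t\sigma}$ meets $S$ in $|\mu|<q$. Consider the convex set of matrices $X=x+t\sigma$ with $x\in\RR^4$, $x_0\ge0$, $t\ge0$, $x_0+t>0$ and $\|X\|<\delta$. The discs $L_X\cap\{|\mu|\le q\}$ lie in $\widehat W$ and their boundaries miss $S$, so they all meet $S$ simply. For $t=0$ we obtain a positive Hermitian structure on $B_\delta$ with $|\mu|<q$. By Theorem \ref{th:WV}, $\Phi$ defines a harmonic morphism $\phi$ on $B_\delta$, and $0$ is not exceptional.

The point of this section over $x$ also lies on $L_X$, where $X=x'+t\sigma$, $x'\in\RR^3$, $t=x_0(1+|\mu|^2)/(1-|\mu|^2)$ and $\|X-x\|=O(x_0)$. Thus $\phi(x)=F(X)$ near $0$, and $\phi$ has boundary value $f$.

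If instead $L_{t\sigma}$ meets $S$ in $|\mu|>1/q$, the same argument works on the lower half-ball. Composing with $x_0\mapsto-x_0$ gives a negative harmonic morphism with the required properties.
\end{proof}

\begin{theorem}\label{th:converse}
{\rm(i)} A non-constant germ $f:(\RR^3,p)\to N^2$ is the boundary value of a harmonic morphism for which $p$ is not exceptional if and only if it is Lipschitz, is horizontally weakly conformal almost everywhere, and extends to a wedge at $p$.

{\rm(ii)} Two non-constant harmonic morphisms $D\to N^2$ of the same sign are equal if their boundary values agree on a subset of $A^3$ of positive measure.
\end{theorem}
\begin{proof}
(i) Necessity follows from Propositions \ref{prop:Lip} and \ref{prop:towedge}. Sufficiency follows from Lemma \ref{lem:edge} and Proposition \ref{prop:fromwedge}.

(ii) Let $\phi_1,\phi_2$ be positive, with boundary values $f_1,f_2$. By Proposition \ref{prop:towedge} and Lemma \ref{lem:edge}, $df_i\ne0$ almost everywhere. Choose a density point $p$ of $\{f_1=f_2\}$, exceptional for neither map, at which $df_1=df_2\ne0$ and the almost everywhere conclusions of Proposition \ref{prop:Lip} hold for both. Then the two structures have the same non-tangential limit at $p$, so both cluster sets consist of that point. Rotate it to $\mu=0$. Proposition \ref{prop:towedge} gives extensions $F_1,F_2$ on a common wedge. They agree by Lemma \ref{lem:edge}, and so $\phi_1=\phi_2$.
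\end{proof}

\begin{remark}
If $f$ is real-analytic, $W$ may be taken to be a ball. Then Step 1 above gives a Hermitian structure on a full neighbourhood of $p$ in $\RR^4$, so $\phi$ is real-analytic across $\RR^3$. It is a submersion near $p$ if $f$ is. Together with (ii), this gives the theorem of Baird and Wood.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Examples from self-maps of the half-plane}
Let $h$ be a holomorphic self-map of the half-plane $\Re u>0$, and put
\[
S=\{[1,\mu,u,-\mu h(u)]:\Re u>|\mu|^2\Re h(u)\}.
\]
Over a compact subset of $\HH^4$ we have $c(1+|\mu|^2)\le\Re u\le|u|\le C(1+|\mu|^2)^{1/2}$ with $c>0$, so $S$ is closed in $\pi^{-1}(\HH^4)$. It contains no twistor fibre, and it meets $L_I$ simply, where $\mu(1+h(1))=0$. By Lemma \ref{lem:deg} it defines a Hermitian structure on $\HH^4$. With $k=h-u$ we have $\theta=-d(\mu k)-2\mu\,du$. If $k$ has no zeros, then
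\[
\phi=-\mu kg,\qquad g=\exp\Big(2\int\frac{du}{k}\Big),
\]
satisfies $d\phi=g\theta$, and so is a harmonic morphism $\HH^4\to\CC$.

\begin{example}[An isolated exceptional point]
Take $h=bu$ with $0<b<1$. Then $S=S_b$, and $\phi$ is a multiple of $\mu u^{(b+1)/(b-1)}$. This is homogeneous of negative degree, so it is unbounded near $0$. By Theorem \ref{th:global}, $E=\{0\}$.
\end{example}

\begin{example}[Lipschitz but not $C^1$]
Put $s_j=2^{-j}$ and $m_j=4^{-j}$, and take
\[
\frac1{k(u)}=\sum_{j\ge1}\frac{m_j}{u-\ii s_j},\qquad g=\prod_{j\ge1}(u-\ii s_j)^{2m_j}.
\]
Then $\Re k>0$, so $|\mu|<1$. No point $p$ of $\RR^3$ is exceptional. Otherwise, by Lemma \ref{lem:Julia} with $r=\infty$ and Proposition \ref{prop:adapted}, $S$ would be the translate of $S_1$ by $p$, which forces $k=0$. So $\phi$ is locally Lipschitz up to all of $\RR^3$.

On the plane $z_2=0$ we have $\mu=0$, $u=z_1$ and $\mu_{z_2}=-1/(2x_0+k)$, whence
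\[
\phi_{z_2}=\frac{g}{1+2x_0/k}.
\]
As $x_0\to0$, this tends to $0$ on each line $x_1=s_j$. On the line $x_1=0$ its modulus tends to $\prod s_j^{2m_j}>0$. Thus $\phi$ is not $C^1$ up to the boundary near $0$. Nor is $f$ of class $C^1$ there: if it were, the locally bounded hyperbolic harmonic function $\phi_{z_2}$ would have continuous boundary values, and so would extend continuously.
\end{example}

\subsection{Exceptional curves}
\begin{example}
Let $\gamma$ be any regular real-analytic curve in $\RR^3$, continued to complex values of its parameter, and put
\[
R(x,\tau)=x_0^2+\sum_{i=1}^3\big(x_i-\gamma_i(\tau)\big)^2 .
\]
For $x$ near $\gamma(0)$ and not on the curve, $R(x,\cdot)$ has exactly two zeros near $0$, and they are non-real and conjugate. Let $\tau(x)$ be the one with $\Im\tau>0$. Since $\sum_i(\pa R/\pa x_i)^2=4R$, implicit differentiation gives
\[
\sum_{i=0}^3\Big(\frac{\pa\tau}{\pa x_i}\Big)^2=0,\qquad
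\sum_{i=0}^3\frac{\pa^2\tau}{\pa x_i^2}=-\frac4{R_\tau},\qquad
\frac{\pa\tau}{\pa x_0}=-\frac{2x_0}{R_\tau}.
\]
So $\tau$ is a hyperbolic harmonic morphism, of the familiar kind with totally geodesic fibres. It is a real-analytic submersion across $\RR^3$ away from the curve.

If $\gamma(\tau)=y+\ii y'$ with $y,y'\in\RR^3$, then $R((|y'|,y),\tau)=0$. So the image of every half-ball about $\gamma(s)$ contains a half-disc about $s$. Compose $\tau$ with a holomorphic function on the upper half-plane which is unbounded near every real point. The result is a harmonic morphism which is unbounded near every point of the curve, and whose exceptional set near $\gamma(0)$ is exactly that curve.
\end{example}

\end{document}
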